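\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\fI}{{\mathfrak I}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\J}{{\rm J}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Sy}{{\sf S}}
\DeclareMathOperator{\rk}{rk}

\title{Minimal Generating Sets of Differential Invariants\\ for Conformal and Projective Submanifolds}
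\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the differential invariants of a generic submanifold of dimension $p\geq2$ in $m$-dimensional conformal or projective space are generated by $\max\{1,m-p^2+1\}$ invariants, under the derivations of a suitable moving frame of minimal order, and that no choice of $p$ invariant derivations allows fewer. Hypersurfaces have a single generator of the lowest possible order. When the derivations may be chosen freely, the same number is the exact minimum for every effective analytic action of a Lie group of positive dimension.
\end{abstract}

\noindent{\it Key words:} differential invariants; minimal generating set; moving frame; conformal geometry; projective geometry; differential module

\noindent{\it Mathematics Subject Classification:} 53A55; 53A20; 53A31; 12H05; 58A20

\section{Introduction}

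The local equivalence problem for submanifolds under a transformation group is solved by their differential invariants, of which the curvatures of Euclidean curves and surfaces are the prototypes. There are infinitely many independent ones, but they have a finite description. Let a Lie group $G$ act on an $m$-dimensional manifold $M$, and hence on the jet bundles $\J^n=\J^n(M,p)$ of submanifolds of dimension $p$ and codimension $q=m-p\geq1$. An \emph{invariant frame} is a system $\D=(\D_1,\dots,\D_p)$ of $p$ linearly independent invariant total derivations. By the Lie--Tresse theorem \cite{FO,KL,E}, finitely many invariants generate all others by repeated application of the $\D_i$. We write $\mu(\D)$ for the least number of invariants that do so on generic submanifolds.

For curves this number is $m-1$, under mild hypotheses \cite{E}; see \cite{KSS} for rational invariants. For $p\geq2$ there are general upper bounds, which grow with the size of the group \cite{Arn,FO,Hub,Ogdi}, but the minimum has been found only one action at a time. The general problem is raised in \cite{HO,KL}. Olver \cite{Osurf} discovered that one invariant suffices for Euclidean and equi-affine surfaces in $\R^3$. Hubert and Olver \cite{HO} proved the same for conformal and projective surfaces in $\R^3$, with generators of order three and four. Later work treats parabolic equi-affine surfaces \cite{CM} and affine surfaces \cite{AV}, and \cite{Ostr} gives an algorithm that often decides whether a given set is generating.

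The purpose of this paper is to find the minimum in all dimensions and codimensions. All objects are real analytic and all statements are local; the meaning of ``generic'' is made precise in Section~\ref{mf:sec}. Our main results on the conformal and projective groups are the following.

\begin{theorem}\label{main:th}
Let $2\leq p<m$, and let $G$ be the conformal group ${\rm SO}(m+1,1)$ or the projective group ${\rm PSL}(m+1)$ acting on $\R^m$. There is a moving frame of minimal order for which the differential invariants of a generic $p$-dimensional submanifold are generated by
\[
\max\{1,\;m-p^2+1\}
\]
invariants. No invariant frame admits a smaller generating set. In particular, a single generator exists if and only if $m\leq p^2$.
\end{theorem}

Thus surfaces have a single generator in $\R^3$ and $\R^4$, and need $m-3$ generators in $\R^m$ for $m\geq5$. For hypersurfaces we also control the order of the generator, which extends the two theorems of \cite{HO} to every dimension.

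\begin{theorem}\label{conf:th}
Let $p\geq3$. For the conformal Frenet frame of a generic hypersurface in $\R^{p+1}$, every nonconstant conformal differential invariant is a generator. In particular, the second order invariant $(\kappa_3-\kappa_2)/(\kappa_1-\kappa_2)$, formed from three principal curvatures, generates all the others.
\end{theorem}

\begin{theorem}\label{proj:th}
Let $p\geq3$. For any projective Frenet frame of a generic hypersurface in $\R^{p+1}$, a single third order invariant generates all projective differential invariants.
\end{theorem}

The Frenet frames are recalled in Sections~\ref{confhyp:sec} and~\ref{projhyp:sec}. Neither geometry has nonconstant invariants of lower order. Behind Theorem~\ref{main:th} lies a result valid for all groups.

\begin{theorem}\label{general:th}
Let a Lie group $G$ of positive dimension act effectively on a connected $m$-dimensional manifold, and let $2\leq p<m$.
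\begin{enumerate}
\item[\rm(a)] Every invariant frame satisfies $\max\{1,m-p^2+1\}\leq\mu(\D)\leq q+1$.
\item[\rm(b)] Some invariant frame attains the lower bound.
\item[\rm(c)] If $\dim G>p$, then $\mu(\D)=q+1$ if and only if the commutator invariants of $\D$ and their iterated invariant derivatives include at most $p$ functionally independent functions.
\end{enumerate}
\end{theorem}

Hence generic hypersurfaces never need more than two generators, and for a transitive group part (c) decides between one and two, whatever the frame. The actions on surfaces that are known to require many generators \cite{Ogdi} can therefore do so only when special surfaces are included or the generators are restricted; see Example~\ref{poly:ex}.

The proofs in \cite{HO} rest on differential elimination by computer. We retain the moving frame calculus of \cite{FO}, the commutator trick of \cite{Osurf} and the Maurer--Cartan invariants of \cite{Hub}, but replace elimination by linearization. A parametrized submanifold is described by $m$ functions and a frame on it by $p^2$ functions. The infinitesimal deformations that preserve the frame satisfy a linear system of differential equations. We show in Sections~\ref{lin:sec} and~\ref{gen:sec} that the rank of the associated module determines $\mu(\D)$ to within one, and exactly in the extreme cases. In Sections~\ref{cs:sec}--\ref{proj:sec} this rank is computed from principal symbols.

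\section{Moving frames and invariant derivations}\label{mf:sec}

We first recall the facts we need from \cite{FO,E,Ogdi}. Let $r=\dim G\geq1$. Jet coordinates are written $(x^i,u^\alpha_J)$, and $D_1,\dots,D_p$ are the total derivatives. An effective analytic action is locally free on a dense open subset of some $\J^{n_0}$ \cite{Osing}. We work over a small connected open subset $V$ of it, which may be shrunk when convenient, and write $V^n$ for its preimage in $\J^n$. A \emph{differential invariant} is a function on some $V^n$ annihilated by the prolonged infinitesimal generators. There are exactly $\dim\J^n-r$ independent ones on $V^n$.

A local cross-section $K$ to the orbits determines a moving frame $\rho$ by the condition $\rho(z)\cdot z\in K$. The coordinates of $\rho(z)\cdot z$ are the \emph{normalized invariants}. The moving frame also determines an invariant frame, namely the one that agrees with $(D_1,\dots,D_p)$ along $K$. The cross-section has \emph{minimal order} if its projection to each $\J^n$ is again a cross-section. Such cross-sections pass through every jet whose projections lie on orbits of maximal dimension. For them, the $n$-jet of $\rho(z)\cdot z$ depends only on the $n$-jet of $z$.

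Every invariant frame has the form
\begin{equation}\label{frame:eq}
\D_j=\sum_lA^l_jD_l,\qquad [\D_i,\D_j]=\sum_kY^k_{ij}\D_k,
\end{equation}
where $A$ is invertible and the $Y^k_{ij}$ are the \emph{commutator invariants}. A set $\fI$ of invariants is \emph{generating} if there is a nonzero differential function $\Delta$ such that, near each jet where $\Delta\neq0$, every differential invariant is a function of finitely many iterated derivatives $\D_JI$, $I\in\fI$. The condition $\Delta\neq0$ is the genericity assumption; it plays the role of the nondegeneracy conditions in \cite{HO,Osurf}. Theorems~\ref{main:th}--\ref{proj:th} are asserted for $V$ a small neighborhood of any jet in a dense open set.

We use two known generating sets. First, for a moving frame of order $n$, the normalized invariants of order $\leq n+1$ generate \cite{FO}. Any two invariant frames differ by a matrix of invariants, so every invariant frame has a finite generating set. Second, if $G$ is transitive and $K$ lies over one point of $M$, then the \emph{Maurer--Cartan invariants} generate \cite{Hub}, \cite[Section~4]{HO}. These are the values on $\D_1,\dots,\D_p$ of the Maurer--Cartan forms of $G$ pulled back by the moving frame.

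Call a family of differential functions \emph{regular} if it contains $t^1,\dots,t^p$ with $\det(D_it^j)\not\equiv0$. The \emph{commutator trick} \cite{Osurf,HO} is the following observation: if the derivatives $\D_JI$, $I\in\fI$, form a regular family, then the $Y^k_{ij}$ are rational functions of them. Indeed, one applies the commutation formula \eqref{frame:eq} to $t^1,\dots,t^p$ and solves for the $Y^k_{ij}$.

\begin{lemma}\label{regular:lem}
A family containing functions of arbitrarily high order is regular. In particular, the family of all differential invariants is regular.
\end{lemma}

\begin{proof}
Otherwise some nonzero $\sum c^iD_i$, with coefficients of finite order, annihilates the family. Let $f$ be a member whose order $n$ exceeds that of the $c^i$. The terms of order $n+1$ in $\sum c^iD_if$ give $\big(\sum c^i\zeta_i\big)\sum_{\#J=n}\zeta_J\,\partial f/\partial u^\alpha_J=0$ for all $\alpha$, as polynomials in $\zeta$. This is impossible.
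\end{proof}

\section{Linearized recurrence and syzygies}\label{lin:sec}

Let $\F$ be the field of quotients of analytic functions on the $V^n$, and let $\A=\F[D_1,\dots,D_p]$ be the ring of total differential operators. It is a Noetherian domain, and so has a skew field of fractions $\K$. The \emph{rank} of a finitely generated left $\A$-module $\cM$ is $\rk\cM=\dim_\K\K\otimes_\A\cM$. If $\cM_n$ is the $\F$-span of the derivatives of order $\leq n$ of a finite set of generators, then \cite{Joh}
\begin{equation}\label{hilb:eq}
\dim_\F\cM_n=(\rk\cM)\,n^p/p!+O(n^{p-1}).
\end{equation}
In particular, shrinking $V$, which only extends the scalars, does not change ranks. A module of rank $k$ with $k$ generators is free, because $\A^k$ has no nonzero submodule of rank zero.

Let $\cP$ be the free $\A$-module of rank $m$ with basis $\xi^1,\dots,\xi^p,\theta^1,\dots,\theta^q$. Its elements are linear differential expressions in the components of an infinitesimal deformation
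\begin{equation}\label{deform:eq}
\sum_i\xi^i\Big(\partial_{x^i}+\sum_\alpha u^\alpha_i\partial_{u^\alpha}\Big)+\sum_\alpha\theta^\alpha\partial_{u^\alpha}
\end{equation}
of the parametrized submanifold $x\mapsto(x,u(x))$. The variation of $f\in\F$ is
\[
\dd f=\sum_i(D_if)\,\xi^i+\sum_{\alpha,J}\frac{\partial f}{\partial u^\alpha_J}\,D_J\theta^\alpha .
\]
Put $\Theta=\sum\A\theta^\alpha$ and $\Lambda=\Theta\oplus\sum\F\xi^i$. Reading $\xi^i$ as $\dd x^i$ and $D_J\theta^\alpha$ as the basic contact forms identifies $\Lambda$ with the space of one-forms on the jet bundle, and $\dd f$ with the usual differential; compare \cite{KO}.

Fix an invariant frame \eqref{frame:eq}. For a set $\fI$ of invariants, let $\Lambda_\fI\subset\Lambda$ be the $\F$-span of the $\dd(\D_JI)$, $I\in\fI$. We write $\Lambda_Y$ when $\fI$ consists of the commutator invariants, and $\Lambda_G$ when it consists of all invariants. Then $\dim_\F\Lambda/\Lambda_G=r$.

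The variation of the frame is measured by the $p\times p$ matrix $\eta$ with entries
\begin{equation}\label{eta:eq}
\eta^i_j=\sum_l(A^{-1})^i_l\,\big(\D_j\xi^l-\dd A^l_j\big)\in\cP .
\end{equation}
Let $\cN\subset\cP$ be the submodule they generate. We call
\[
d=d(\D)=m-\rk\cN
\]
the \emph{defect} of the frame. From $D_j(\dd f)=\dd(D_jf)+\sum_l(D_lf)D_j\xi^l$ we obtain the linearized recurrence formula
\begin{equation}\label{rec:eq}
\D_j(\dd f)=\dd(\D_jf)+\sum_i(\D_if)\,\eta^i_j .
\end{equation}
It shows that
\begin{equation}\label{span:eq}
\cN+\A\,\dd\fI=\cN+\Lambda_\fI,\qquad \cN+\Lambda=\cP,
\end{equation}
and that $\Omega=\cN+\Lambda_G$ is a submodule of $\cP$. The next result is an infinitesimal form of Cartan's theorem that the invariants of a coframe are its structure functions and their derivatives.

\begin{theorem}\label{syz:th}
We have $\cN\cap\Lambda=\Lambda_Y$. Consequently $\dim_\F\cP/\Omega=r$ and $\rk\Omega/\cN=d$. Moreover $d\leq q$, with equality if and only if $\cN\cap\Theta=0$, and if and only if $\dim_\F\Lambda_Y\leq p$.
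\end{theorem}

\begin{proof}
Apply the commutation formula \eqref{frame:eq} to $\dd f$ and expand by \eqref{rec:eq}. The result is linear in the $\D_kf$, and taking $f=x^1,\dots,x^p$ gives the syzygies
\begin{equation}\label{syz:eq}
\D_j\eta^k_i-\D_i\eta^k_j=\dd Y^k_{ij}+\sum_l\big(Y^k_{lj}\eta^l_i+Y^k_{il}\eta^l_j-Y^l_{ij}\eta^k_l\big).
\end{equation}
Thus $\dd Y^k_{ij}\in\cN$, and $\Lambda_Y\subset\cN$ by \eqref{span:eq}.

Conversely, let $\cN_n$ be the $\F$-span of the $\D_J\eta^k_j$ with $\#J<n$, so that $\cN_0=0$. By \eqref{rec:eq} and \eqref{syz:eq}, the element $\D_{j_1}\cdots\D_{j_{n-1}}\eta^k_{j_n}$ is symmetric in $j_1,\dots,j_n$ modulo $\Lambda_Y+\cN_{n-1}$. For $j_1\leq\dots\leq j_n$, the parts of these elements that involve $n$-th derivatives of $\xi$ are linearly independent. No such derivatives occur in $\Lambda+\cN_{n-1}$. Hence $\cN_n\cap\Lambda\subset\Lambda_Y+(\cN_{n-1}\cap\Lambda)$, and induction gives $\cN\cap\Lambda=\Lambda_Y$.

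As $\Lambda_Y\subset\Lambda_G$, it follows that $\cP/\Omega\cong\Lambda/\Lambda_G$ has dimension $r$, and so rank zero. Next, $\cP/(\cN+\Theta)$ has dimension at most $p$ by \eqref{span:eq}, whence $d=q-\rk(\cN\cap\Theta)$. Finally, $\cN\cap\Theta=\Lambda_Y\cap\Theta$ has codimension at most $p$ in $\Lambda_Y$. Being a submodule of a free module, it is either zero or of positive rank and infinite dimension.
\end{proof}

\section{Counting generating invariants}\label{gen:sec}

The question whether a set of invariants generates now becomes linear.

\begin{theorem}\label{crit:th}
A finite set $\fI$ of invariants is generating if and only if its derivatives $\D_JI$ form a regular family and $\dd\fI$ generates the module $\Omega/\cN$.
\end{theorem}

\begin{proof}
If $\fI$ is generating, then $\Lambda_\fI=\Lambda_G$, and both conditions follow from Lemma~\ref{regular:lem} and \eqref{span:eq}. Conversely, regularity gives $\Lambda_Y\subset\Lambda_\fI$ by the commutator trick. The second condition and Theorem~\ref{syz:th} then give
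\[
\Lambda_G\subset(\cN+\Lambda_\fI)\cap\Lambda=\Lambda_Y+\Lambda_\fI=\Lambda_\fI .
\]
Take any finite generating set $\{J_a\}$. Choose $f_1,\dots,f_l$ among the $\D_JI$, with independent differentials whose span contains all $\dd J_a$. Wherever a fixed nonzero $l\times l$ Jacobian minor of the $f_i$ does not vanish, the $J_a$ are locally functions of the $f_i$.
\end{proof}

We construct generators by taking combinations with indeterminate coefficients. This idea comes from the differential primitive element theorem \cite{Kol,Pog}. The linear statement involved is close to Gromov's theorem on generic underdetermined operators \cite[Section~2.3.8]{Gro} and to results on generators of modules over Weyl algebras \cite{Sta,AMP}. We give a direct proof, since our generators must be exact differentials.

\begin{theorem}\label{defect:th}
Every invariant frame satisfies $d\leq\mu(\D)\leq d+1$. If $\{J_1,\dots,J_N\}$ is a regular generating set, then there are $d+1$ generators that are polynomials in $J_1,\dots,J_N$.
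\end{theorem}

\begin{proof}
The module $\cM=\Omega/\cN$ has rank $d$, so $\mu(\D)\geq d$ by Theorem~\ref{crit:th}. Regular generating sets exist by Lemma~\ref{regular:lem}. Number the $J_j$ so that $t^i=J_i$, $i\leq p$, satisfy $\det(D_it^j)\not\equiv0$, and put $J_0=1$. Let $\partial_1,\dots,\partial_p$ be the commuting total derivations with $\partial_it^j=\delta_i^j$. We look for generators
\[
I_\nu=\sum_{j=0}^Na_{\nu j}(t)\,J_j,\qquad\nu=1,\dots,d+1 .
\]
Their differentials are
\begin{equation}\label{gen:eq}
\gamma_\nu=\sum_{j=1}^Na_{\nu j}\,\dd J_j+\sum_{i=1}^p\sum_{j=0}^NJ_j\,(\partial_ia_{\nu j})\,\dd t^i .
\end{equation}

Regard the $a_{\nu j}$ at first as differential indeterminates, and let $\LL$ be the differential field they generate over $\F$. We claim that the $\LL$-span $\cM'$ of all derivatives $\partial^\beta\gamma_\nu$ is the whole of $\LL\otimes_\F\cM$. Suppose not. Since the $\dd J_j$ generate $\cM$, we can choose an $\LL$-linear form $\lambda$ vanishing on $\cM'$, and an index $j$, in one of two ways.
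\begin{itemize}
\item If some $\dd t^i\notin\cM'$, take $\lambda(\dd t^i)\neq0$ and $j=0$.
\item Otherwise $\lambda$ vanishes on all derivatives of the $\dd t^i$, and we take $\lambda(\dd J_j)\neq0$ for some $j>p$.
\end{itemize}
Let $\LL_0$ be the differential field generated over $\F$ by the $a_{\nu l}$ with $l\neq j$. Let $\cM_n$ be the $\F$-span of the $\partial^\beta\dd J_l$ with $|\beta|\leq n$. The relations
\[
\lambda(\partial^\beta\gamma_\nu)=0,\qquad|\beta|\leq n,\quad\nu=1,\dots,d+1,
\]
are inhomogeneous linear equations for the derivatives of the $a_{\nu j}$, with coefficients in the field $\LL_0(\lambda(\cM_n))$. Their terms of highest order are $\sum_i\lambda(\dd t^i)\,\partial_i\partial^\beta a_{\nu0}$ in the first case and $\lambda(\dd J_j)\,\partial^\beta a_{\nu j}$ in the second. The equations are therefore linearly independent. But the derivatives of the $a_{\nu j}$ are algebraically independent over $\LL_0$. Hence the transcendence degree of $\LL_0(\lambda(\cM_n))$ over $\LL_0$ is at least the number of equations, and so
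\[
(d+1)\binom{n+p}{p}\leq\dim_\F\cM_n .
\]
For large $n$ this contradicts \eqref{hilb:eq}, and the claim follows.

Clearing denominators, we obtain a nonzero differential polynomial $Q(a)$ over $\F$ and identities in $\cM$ that express each $Q(a)\,\dd J_j$ as a combination of the $\partial^\beta\gamma_\nu$ with differential polynomial coefficients. The differential polynomial $\det(\D_i\D_jI_1)$ is also nonzero, since its part of degree $p$ in the second derivatives of $a_{10}$ is a nonzero multiple of their Hessian determinant. Real polynomials in $t$ have arbitrary finite jets at a point, so we can substitute polynomials for the $a_{\nu j}$ in such a way that both expressions remain nonzero. The resulting $I_\nu$ generate, by Theorem~\ref{crit:th}.
\end{proof}

To sharpen the lower bound we use a standard vanishing property of differential modules. This is where $p\geq2$ is essential.

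\begin{lemma}\label{split:lem}
An exact sequence $0\to\cM'\to\cM\to{\mathcal E}\to0$ of $\A$-modules splits if $\cM'$ is free and $\dim_\F{\mathcal E}<\infty$.
\end{lemma}

\begin{proof}
Lift an $\F$-basis of $\mathcal E$ to a column $e$ of elements of $\cM$. Then $D_ie=C_ie+b_i$, with matrices $C_i$ over $\F$ and columns $b_i$ over $\cM'$. Since the $D_i$ commute,
\[
D_jb_i-D_ib_j=C_jb_i-C_ib_j .
\]
Suppose the $b_i$ are not all zero, and let $n$ be their largest order with respect to a basis of $\cM'$. Their symbols $\beta_i(\zeta)$ of degree $n$ satisfy $\zeta_j\beta_i=\zeta_i\beta_j$. As $p\geq2$, this forces $n\geq1$ and $\beta_i=\zeta_i\beta$ for some polynomial $\beta$. Subtracting from $e$ a column with symbol $\beta$ lowers the order of all the $b_i$. After finitely many steps they vanish, and $e$ spans a complement to $\cM'$.
\end{proof}

It remains to make the defect small. For a Lie subalgebra $\fh\subset\mathfrak{gl}(p)$, let $\cN^\fh\subset\cN$ be the submodule generated by the components of $\eta$ in $\mathfrak{gl}(p)/\fh$.

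\begin{lemma}\label{twist:lem}
Let $\fI$ be a set of invariants. Finitely many changes of frame $\D\mapsto\D\exp(-IX)$, with $I\in\fI$ and $X\in\fh$, lead to a frame $\D'$ whose module $\cN'$ satisfies
\[
\rk\cN'\geq\min\big\{\rk\cN^\fh+\dim\fh,\ \rk(\cN+\A\,\dd\fI)\big\}.
\]
\end{lemma}

\begin{proof}
By \eqref{eta:eq}, replacing $A$ by $AC$, where $C=\exp(-IX)$, replaces $\eta$ by $C^{-1}(\eta+X\,\dd I)C$. The new module is thus generated by the entries of $\eta+X\,\dd I$, while $\cN^\fh$ and $\cN+\A\,\dd\fI$ are unchanged. Write $\eta=\sum\eta^aX_a$ in a basis of $\mathfrak{gl}(p)$ extending one of $\fh$. Suppose $\rk\cN$ is less than both numbers in the statement. Then some $\eta^a$ with $X_a\in\fh$ lies in the $\K$-span of the other components, and some $\dd I$ lies outside the $\K$-span of $\cN$. The change defined by $I$ and $X_a$ raises the rank by one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general:th}]
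(a) The upper bound follows from Theorems~\ref{syz:th} and~\ref{defect:th}. Suppose that $k$ invariants generate; clearly $k\geq1$. By Theorem~\ref{crit:th}, the module $\Omega$, of rank $m$, has $p^2+k$ generators. If $p^2+k\leq m$, then $\Omega$ is free. By Lemma~\ref{split:lem}, $\cP$ then contains a submodule isomorphic to $\cP/\Omega$, of finite dimension $r\geq1$. A free module has no such submodule, so $k\geq m-p^2+1$.

(b) Apply Lemma~\ref{twist:lem} with $\fh=\mathfrak{gl}(p)$ and $\fI$ a generating set. We get $\rk\cN'\geq\min\{p^2,m\}$, and Theorem~\ref{defect:th} gives $\mu(\D')\leq\max\{1,m-p^2+1\}$.

(c) By Theorem~\ref{syz:th}, the condition on the commutator invariants means that $d=q$. If it fails, then $\mu(\D)\leq d+1\leq q$. Suppose it holds and $q$ invariants generate. Then $\Omega/\cN$ is free, and by Lemma~\ref{split:lem} the module $\cP/\cN$ contains a submodule of dimension $r$. Since $\cN\cap\Theta=0$, the image of $\Theta$ in $\cP/\cN$ is free and meets this submodule trivially. Hence $r\leq\dim_\F\cP/(\cN+\Theta)\leq p$, contrary to the hypothesis.
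\end{proof}

\begin{example}\label{poly:ex}
Consider the action $(x,y,u)\mapsto(x+a,y+b,u+f(x,y))$, where $f$ ranges over the polynomials of degree $\leq n$, with the frame $(D_x,D_y)$; compare \cite{Ogdi,Arn}. The $n+2$ derivatives of $u$ of order $n+1$ generate, and none of them can be omitted. Nevertheless $\mu=2$ for all $n$, by Theorem~\ref{general:th}(c). For $n=1$ one can take $I_1=u_{xx}$ and $I_2=u_{yy}+u_{xx}u_{xy}$, because
\[
u_{xy}\,D_x^2I_1=D_x^2I_2-D_y^2I_1-2\,D_xI_1\,D_yI_1-I_1\,D_xD_yI_1 .
\]
\end{example}

\begin{remark}
We have shown that $\mu(\D)=d+1$ when $d=\max\{0,m-p^2\}$, and when $d=q$ and $r>p$. The value $\mu(\D)=d$ also occurs, for instance for the translations of the $x^i$ alone with the frame $(D_1,\dots,D_p)$. For a prescribed frame of intermediate defect we do not decide between the two values.
\end{remark}

\section{Cross-sections of minimal order}\label{cs:sec}

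The frame obtained in Theorem~\ref{general:th}(b) need not come from a minimal order moving frame. To prove Theorem~\ref{main:th} we must find a minimal order cross-section for which
\begin{equation}\label{goal:eq}
\rk\cN\geq\min\{m,p^2\}.
\end{equation}
In this section we reduce that problem to linear algebra at one jet.

A \emph{framed $j$-jet} is a $j$-jet together with a basis $\sum_lE^l_iD_l$, $i=1,\dots,p$, of its tangent space. We work near a jet $z_0$ at which the orbits of jets and of framed jets of all orders have maximal dimension. For a function $\Phi$ of framed $j$-jets, define $\delta\Phi\in\cP$ by the chain rule at $E={\rm Id}$, with $\delta f=\dd f$ for the jet coordinates and $\delta E^l_i=D_i\xi^l$. This is the variation under \eqref{deform:eq} of the value of $\Phi$ on the coordinate frame of a parametrized submanifold. Let $\cP_j\subset\cP$ be generated by the $\delta\Phi$ for all invariant $\Phi$. It does not depend on any invariant frame.

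\begin{proposition}\label{cs:prop}
Let $j\geq2$ and suppose that the orbit of the $(j-1)$-jet of $z_0$ is open. Let $\fh\subset\mathfrak{gl}(p)$ be the image of its isotropy algebra acting on the tangent space. Then some minimal order cross-section through $z_0$ satisfies
\[
\rk\cN\geq\min\{\rk\cP_{j-1}+\dim\fh,\ \rk\cP_j\}.
\]
\end{proposition}

\begin{proof}
Start with any minimal order cross-section $K$ through $z_0$, and let $\fI$ be the set of invariants of order $\leq j$ vanishing at $z_0$. Moving a framed $j$-jet to $K$ shows that an invariant $\Phi$ is a function of $\fI$ and of the matrix $C=A^{-1}E$. By \eqref{eta:eq} we have $\delta C=\eta C$, so $\cP_j\subset\cN+\A\,\dd\fI$. An invariant of framed $(j-1)$-jets is a function of $C$ alone, unchanged under left multiplication by $\exp\fh$. Thus $\cP_{j-1}\subset\cN^\fh$.

It now suffices to realize the changes of Lemma~\ref{twist:lem} by changes of cross-section. Given $I\in\fI$ and $X\in\fh$, lift $X$ to an element $\widetilde X$ of the isotropy algebra, and put
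\[
K'=\big\{\exp\big(I(z)\widetilde X\big)\cdot z\ :\ z\in K\big\}.
\]
In orders below $j$, the projections of $K$ and $K'$ are the same point. In each order $n\geq j$, the displayed map is defined on $n$-jets and moves the points of a cross-section along their orbits. So $K'$ is a minimal order cross-section through $z_0$. Along $K'$ the old frame equals $(D_1,\dots,D_p)\exp(IX)$, and therefore the new frame is $\D\exp(-IX)$.
\end{proof}

Ranks will be estimated by symbols with weights, in the manner of Douglis and Nirenberg \cite{DN}.

\begin{lemma}\label{symbol:lem}
Let the rows of a matrix $(L_{ab})$ over $\A$ represent elements of $\cP$ in some basis, and suppose that $L_{ab}$ has order at most $\alpha_a+\beta_b$. The submodule they generate has rank at least that of the matrix of symbols of degrees $\alpha_a+\beta_b$, evaluated at any jet and any covector $\zeta$.
\end{lemma}

\begin{proof}
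Suppose some of the rows satisfy a nontrivial relation with coefficients $Q_a\in\A$. The terms for which ${\rm ord}\,Q_a+\alpha_a$ is largest give a nontrivial relation over $\F[\zeta]$ among the same rows of the symbol matrix.
\end{proof}

From now on $\Sy^k$ is the space of forms of degree $k$ on the tangent space $\R^p$, and $s_k=\dim\Sy^k$. A covector $\zeta$ is regarded as an element of $\Sy^1$. Note that
\[
s_2=p^2-\binom p2,\qquad s_3=p^2+\binom p3,\qquad \dim\mathfrak{co}(p)=\binom p2+1 .
\]

\section{Submanifolds in conformal geometry}\label{conf:sec}

The conformal group is transitive on $\J^1$, with $\fh=\mathfrak{co}(p)$. We first prove Theorem~\ref{main:th} for this group, and then treat hypersurfaces directly from their structure equations.

\subsection{Arbitrary codimension}

By Proposition~\ref{cs:prop} with $j=2$, inequality \eqref{goal:eq} will follow from
\begin{equation}\label{confgoal:eq}
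\rk\cP_1\geq\min\{m,s_2-1\},\qquad\rk\cP_2\geq\min\{m,p^2\}.
\end{equation}
Let $g$ be the induced Euclidean metric and $B$ the trace-free part of the second fundamental form ${\rm II}$. Let $T=\nabla{\rm II}$, a symmetric cubic form with values in the normal bundle. For a normal vector $\nu$, put $B_\nu=\langle B,\nu\rangle\in\Sy^2$ and $T_\nu=\langle T,\nu\rangle\in\Sy^3$. At a point, $B$ and $T$ can be prescribed arbitrarily. Split the normal bundle orthogonally as $N_1\oplus N_2$, where $N_1$ is spanned by the values of $B$. Generically $\dim N_1=\min\{q,s_2-1\}$. We write a deformation as $\tau+\nu_1+\nu_2$, with $\tau$ tangent and $\nu_i\in N_i$; this is a change of basis in $\cP$. Using $g$, we regard $\tau$ as an element of $\Sy^1$.

The conformal class of $g$ is invariant, so the trace-free part of $\delta g$ belongs to $\cP_1$. It has order $1$ in $\tau$ and $0$ in $\nu_1$, and does not involve $\nu_2$. Up to a factor $2$, its symbol is
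\begin{equation}\label{sym1:eq}
\zeta\tau-B_{\nu_1}\pmod g .
\end{equation}
For $\zeta\neq0$ and generic $B$ this has rank $\min\{m,s_2-1\}$, which is the first inequality in \eqref{confgoal:eq}.

The tensor $\langle B_{ab},B_{cd}\rangle$ becomes conformally invariant when one index is raised, so the variation of the latter tensor belongs to $\cP_2$. Lower the index again, evaluate on $(x,x,x,x)$ and reduce modulo $g(x,x)$. Up to terms of order $\leq1$ in $\tau$ and of order $0$ in $\nu_1,\nu_2$, the result is $2\langle\nabla^2_{x,x}(\nu_1+\nu_2),B(x,x)\rangle$. Differentiating $\langle\nu_2,B\rangle=0$ twice gives
\[
\langle\nabla^2_{x,x}\nu_2,B\rangle=-2\langle\nabla_x\nu_2,\nabla_xB\rangle-\langle\nu_2,\nabla^2_{x,x}B\rangle .
\]
We may therefore assign to these rows the orders $(3,2,1)$ in $(\tau,\nu_1,\nu_2)$, and to the rows \eqref{sym1:eq} the orders $(1,0,-1)$. These weights have the form required in Lemma~\ref{symbol:lem}. Up to a factor $2$, the new rows have symbol
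\begin{equation}\label{sym2:eq}
\zeta^2B_{\nu_1}-2\zeta\,T_{\nu_2}\pmod g .
\end{equation}

For generic $T$ there is a subspace $N_2'\subset N_2$ of dimension $\min\{\dim N_2,s_3-2p\}$ on which $\nu_2\mapsto T_{\nu_2}$ is injective modulo $\zeta^2\Sy^1+g\Sy^1$. Suppose that \eqref{sym1:eq} and \eqref{sym2:eq} vanish, with $\nu_2\in N_2'$. As $g$ is irreducible over $\R$, we get $\zeta^2\tau\equiv2T_{\nu_2}$ modulo $g$. Hence $\nu_2=0$, then $\tau=0$, and finally $\nu_1=0$. Since $\cP_1\subset\cP_2$, we conclude that
\[
\rk\cP_2\geq p+\dim N_1+\dim N_2'=\min\{m,\ s_3+s_2-1-p\}.
\]
Now $s_2-1\geq p$ and $s_3\geq p^2$. This proves \eqref{confgoal:eq}, and with it Theorem~\ref{main:th} for the conformal group.

\subsection{Hypersurfaces}\label{confhyp:sec}

Let $q=1$ and $p\geq3$, and assume that the principal curvatures $\kappa_i$ are distinct. The \emph{conformal Frenet frame} consists of the unit principal directions divided by $\kappa_1-\kappa_2$. It comes from any cross-section that includes the normalizations
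\[
x^i=u=u_i=0,\qquad u_{ij}=0\quad(i\neq j),\qquad u_{11}=1,\qquad u_{22}=0 .
\]
Let $\omega^i$ be the dual coframe. The following classical fact will be used here and in Section~\ref{projhyp:sec}.

\begin{lemma}\label{wedge:lem}
Let $\omega_1,\dots,\omega_p$ be a coframe, $p\geq3$. If one-forms $\phi_i,\psi_i$ satisfy $\phi_i\wedge\omega_j+\omega_i\wedge\psi_j=0$ for all $i\neq j$, then $\phi_i=-\psi_i=a\,\omega_i$ for a single function $a$.
\end{lemma}

\begin{proof}
Wedging with $\omega_i$ shows that $\phi_i$ is a combination of $\omega_i$ and $\omega_j$ for every $j\neq i$. So $\phi_i=a_i\omega_i$, and likewise $\psi_j=b_j\omega_j$. Then $a_i+b_j=0$ for all $i\neq j$, and $p\geq3$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conf:th}]
A nonconstant invariant $I$ has some order $n\geq2$. The frame has order $2$, so $\D_1^lI$ has order $n+l$. By Lemma~\ref{regular:lem} and the commutator trick, $I$ generates the commutator invariants. We show that these generate the Maurer--Cartan invariants.

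We use the light cone model, as in \cite{AGc,Wang}. Let $e_0$ be the lift of the hypersurface that induces the metric $\sum(\omega^i)^2$, and let $e_i=\D_ie_0$. Let $e_m$ be the unit vector representing the curvature sphere of $\kappa_2$. Complete these to a moving frame by the null vector $e_\infty$ orthogonal to $e_1,\dots,e_m$ with $\langle e_0,e_\infty\rangle=1$. Along the hypersurface,
\begin{gather*}
\dd e_0=\sum\omega^ie_i,\qquad
\dd e_i=-\phi_ie_0+\sum\alpha_{ij}e_j+b_i\omega^ie_m-\omega^ie_\infty,\\
\dd e_m=-\chi e_0-\sum b_i\omega^ie_i,\qquad
\dd e_\infty=\sum\phi_ie_i+\chi e_m ,
\end{gather*}
where $b_i=(\kappa_i-\kappa_2)/(\kappa_1-\kappa_2)$. The $\alpha_{ij}$ are the Levi-Civita forms of the coframe, so their coefficients are linear combinations of the commutator invariants. The structure equations include
\begin{gather}
(\dd b_i-\chi)\wedge\omega^i+\sum_j(b_i-b_j)\,\alpha_{ij}\wedge\omega^j=0,\label{codazzi:eq}\\
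\phi_i\wedge\omega^j+\omega^i\wedge\phi_j=-\dd\alpha_{ij}+\sum_k\alpha_{ik}\wedge\alpha_{kj}-b_ib_j\,\omega^i\wedge\omega^j .\label{gauss:eq}
\end{gather}
We have $b_1=1$ and $b_2=0$. Evaluating \eqref{codazzi:eq} for $i=2$ on $(\D_k,\D_1)$ gives
\[
b_k=\frac{\alpha_{21}(\D_k)}{\alpha_{2k}(\D_1)},\qquad k\geq3 .
\]
At a point where $u_i=0$ and $(u_{ij})$ is diagonal, the denominator is a nonzero multiple of $u_{12k}$, so it does not vanish identically. Thus the commutator invariants generate the $b_k$. Next, \eqref{codazzi:eq} gives all $\chi\wedge\omega^i$, and hence $\chi$. Finally, by Lemma~\ref{wedge:lem} with $\psi_i=\phi_i$, the linear system \eqref{gauss:eq} determines the $\phi_i$. This accounts for all the Maurer--Cartan invariants.
\end{proof}

\section{Projective submanifolds}\label{proj:sec}

In the projective case, the order at which the tangent frame is first constrained depends on the codimension. Define $k\geq1$, $w$ and $c$ by
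\[
m+1=\binom{p+k}{k}+w,\qquad0\leq w<s_{k+1},\qquad c=s_{k+1}-w .
\]
If $k=1$, then $w=q\geq1$. We write the independent variables as $x_1,\dots,x_p$, and $O(n)$ for terms of degree $\geq n$ in them. For a graph $u=u(x)$ tangent to $u=0$ at the origin, let $U$ be the span of the functions $1,x_i,u^\alpha(x)$.

At a generic jet, $U$ maps onto the polynomials of degree $\leq k$ modulo $O(k+1)$. The kernel is identified, by taking terms of degree $k+1$, with a generic subspace $W\subset\Sy^{k+1}$ of dimension $w$ and codimension $c$. In particular, no nonzero element of $U$ is $O(k+2)$. If $k\geq2$, then $U$ contains elements
\begin{equation}\label{F:eq}
h+F(h)+O(k+2),\qquad h\in\Sy^k,
\end{equation}
where $F\colon\Sy^k\to\Sy^{k+1}$ is a generic linear map. After a linear change of the $u^\alpha$, the $k$-jet consists of the monomials of degrees $2,\dots,k$ and $w$ zeros. Its orbit is therefore open, with $\fh=\mathfrak{gl}(p)$.

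Apply Lemma~\ref{symbol:lem} to the generators $\delta\Phi$ of $\cP_j$, $j\geq2$, with order $1$ in $\xi$ and order $j$ in $\theta$, at the covector $\zeta=x_1$. Then $\rk\cP_j\geq m-\dim\cK_j$, where $\cK_j\subset\R^p\oplus\R^q$ is the kernel of the symbol. The differentials of the invariants $\Phi$ span the annihilator of the tangent space to the orbit. So $(\xi,\theta)\in\cK_j$ exactly when some infinitesimal generator has, along the graph, tangential part $Y=x_1\partial_\xi+Y_2+O(3)$ and characteristic $\theta x_1^j/j!+O(j+1)$. Here $\partial_\xi=\sum\xi^i\partial/\partial x_i$, and $Y_2$ is a quadratic vector field.

A projective vector field acts on affine functions by $h\mapsto\ell(h)-h\,\ell(1)$, for some endomorphism $\ell$ of the space of affine functions. Write $f=\ell(1)=f_0+f_1+O(2)$ along the graph. After rescaling $\theta$, each element of $\cK_j$ thus yields $Y$ and $f$ with
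\begin{equation}\label{kernel:eq}
Yh+fh\equiv\theta(h)\,x_1^j\pmod{U+O(j+1)},\qquad h\in U,
\end{equation}
where $\theta$ is viewed as a linear form on $U$ that vanishes on $1,x_1,\dots,x_p$.

We call the following cases \emph{exceptional}:
\begin{equation}\label{exc:eq}
k=w=1;\qquad k=c=1;\qquad p=k=2,\ c=1 .
\end{equation}

\subsection{The general case}

Outside \eqref{exc:eq} we shall prove that $\rk\cP_{k+1}\geq\min\{m,p^2\}$. Proposition~\ref{cs:prop} with $j=k+1$ then gives \eqref{goal:eq}.

Generically $x_1^{k+1}\notin W$; put $W'=W+\R x_1^{k+1}$. We label elements of $U$ by their leading forms. For $j=k+1$, condition \eqref{kernel:eq} gives
\begin{equation}\label{k1:eq}
x_1\partial_\xi h\equiv\theta(h)\,x_1^{k+1}\pmod W,\qquad h\in W .
\end{equation}
If $k\geq2$, applying it to \eqref{F:eq} also gives
\begin{equation}\label{k2:eq}
x_1\partial_\xi F(h)-F(x_1\partial_\xi h)+Zh\equiv\theta(h)\,x_1^{k+1}\pmod W,\qquad h\in\Sy^k,
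\end{equation}
where $Z=Y_2+\frac1kf_1\sum x_i\,\partial/\partial x_i$ is a quadratic vector field.

Let $a$ be the dimension of the projection of $\cK_{k+1}$ to $\R^p$. Let $b$ be the dimension of the space of quadratic vector fields $Z$ with $Z\Sy^k\subset W'$. When $\xi=0$, the form $\theta$ vanishes on $W$, and on $\Sy^k$ it is determined by such a $Z$. Therefore, in all cases,
\begin{equation}\label{bounds:eq}
\rk\cP_{k+1}\geq p-a+w,\qquad\text{and}\qquad\rk\cP_{k+1}\geq p-a+w+s_k-b\quad\text{if }k\geq2 .
\end{equation}

\begin{lemma}\label{ab:lem}
At a generic jet the following hold.
\begin{enumerate}
\item[\rm(i)] If $c\geq2$, $w\geq1$ and $(k,w)\neq(1,1)$, then $a=0$.
\item[\rm(ii)] If $k=2$ and $w=0$, then $a=0$ for $p\geq3$, and $a\leq1$ for $p=2$.
\item[\rm(iii)] If $k\geq2$, then $b\leq p\,\max\{0,s_2+1-c\}$. If $(p,k,w)=(3,2,5)$, then $b\leq5$.
\end{enumerate}
\end{lemma}

\begin{proof}
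(i) Suppose first that $w\leq p-1$. Restriction to $x_1=0$ is then injective on a generic $W$, so \eqref{k1:eq} gives $\partial_\xi h\in\R x_1^k$ for all $h\in W$. For $k\geq2$, the partial derivatives of a generic $h$ are linearly independent modulo $x_1^k$, as the example $h=x_1^kx_2+\sum_{i\geq2}x_i^{k+1}$ shows. For $k=1$, two generic quadrics confine $\xi$ to two distinct lines. In both cases $\xi=0$.

Now let $w\geq p$; if $k=1$, then $c\geq2$ forces $p\geq3$. The condition $x_1\partial_\xi W\subset W'$ is linear in $\xi$, so it suffices to find one $W$, not containing $x_1^{k+1}$, for which it implies $\xi=0$. Let $\varphi(y)=y_1^ky_2+y_p^{k+1}$, acting on $\Sy^{k+1}$ as the linear form $\varphi(\partial/\partial x)$. It annihilates $x_1^{k+1}$. The linear forms $h\mapsto\varphi(x_1\,\partial h/\partial x_i)$ correspond to the polynomials $y_i\,\partial\varphi/\partial y_1$. Since $\partial\varphi/\partial y_1$ does not divide $\varphi$, these $p$ forms are independent on $\ker\varphi$. They remain independent on a generic $W\subset\ker\varphi$ of dimension $w\geq p$, and such a $W$ omits $x_1^{k+1}$ because $c\geq2$. As $W'\subset\ker\varphi$, we get $\xi=0$.

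(ii) In \eqref{k2:eq} take $h=l^2$ with $l\in\Sy^1$, and evaluate at a vector $v\neq0$ with $x_1(v)=l(v)=0$. Only the term $l(\xi)\,F(x_1l)(v)$ survives, so it vanishes. For $p\geq3$, let $l$ run through a basis of $\Sy^1$; for $p=2$, take $l=x_1$. Since $F$ is generic, $l(\xi)=0$ for each of these $l$.

(iii) Fix a basis $l_1,\dots,l_p$ of $\Sy^1$ with no member proportional to $x_1$. The field $Z$ is determined by the quadrics $Zl_i$. Since $Z(l_i^k)\in W'$, these lie in the spaces
\[
H_i=\{h\in\Sy^2:\ l_i^{k-1}h\in W'\}.
\]
Modulo $x_1^{k+1}$, the space $W'$ is generic of codimension $c-1$, so $\dim H_i=\max\{0,s_2+1-c\}$. This is the first assertion. For $(p,k,w)=(3,2,5)$ it gives $b\leq6$. If $b=6$, the $Zl_i\in H_i$ can be prescribed freely. Taking $Zl_1=h\neq0$ and $Zl_2=Zl_3=0$ gives $h\Sy^1\subset W'$. For a given $h$ this has codimension at least $2(c-1)=8$ among all $W'$, while $h$ depends on $5$ parameters up to scale. So it does not happen generically.
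\end{proof}

We now combine Lemma~\ref{ab:lem} with \eqref{bounds:eq}, omitting the cases \eqref{exc:eq}.
\begin{itemize}
\item If $k=1$, then $a=0$, and the rank of $\cP_{k+1}$ is at least $p+w=m$.
\item If $k\geq2$ and $c=1$, the rank is at least $w=s_{k+1}-1\geq p^2$.
\item If $k\geq2$ and $c>s_2$, then $b=0$. For $k\geq3$ the rank is at least $s_k\geq p^2$. For $k=2$ it is at least $m-a$. Here $a=0$ unless $p=2$ and $w=0$, in which case $m-a\geq4=p^2$.
\item If $k\geq2$ and $2\leq c\leq s_2$, then $w\geq s_{k+1}-s_2\geq1$ and $a=0$. So we are done when $w\geq p(p-1)$. Since
\[
s_3-s_2=p(p-1)\,\frac{p+1}{6},\qquad s_4-s_2=p(p-1)\,\frac{(p+1)(p+6)}{24},
\]
there remain only $k=2$ and $(p,w)=(2,1),(3,4),(3,5),(4,10),(4,11)$. For these, the second bound in \eqref{bounds:eq} gives $4,10,9,20,17$ respectively, which is at least $p^2$ each time.
\end{itemize}

\subsection{The exceptional cases}\label{exc:sec}

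In the cases \eqref{exc:eq} we go one order higher. The space $W$ is spanned by a nondegenerate quadric, or is the annihilator of a form $\varphi$ in the dual variables, which is a nondegenerate quadric or a binary cubic with distinct roots. In each case its ${\rm GL}(p)$-orbit is open.

In the third case we can also arrange $F=0$. Indeed, adding linear combinations of the $u^\alpha$ to the $x_i$ changes $F$ by an arbitrary quadratic vector field $Z$, and $F$ matters only modulo $W$. The linear forms $h\mapsto\varphi(Zh)$ span the dual of $\Sy^2$: if they all vanish on $h$, then $\varphi$ annihilates $\Sy^2\,\partial h/\partial x_i$ for all $i$, and so $h=0$ because $\varphi$ is not a cube.

Thus in all three cases the orbit of the $(k+1)$-jet is open, and its algebra $\fh$ is the stabilizer of $W$. This is the conformal algebra of a nondegenerate quadric in the first two cases, and consists of the scalars in the third. By \eqref{bounds:eq}, $\rk\cP_{k+1}+\dim\fh\geq w+\dim\fh$. The right side equals $p^2$ if $c=1$, and equals $\binom p2+2\geq m$ if $k=w=1$. Also, $p+w=m$ when $k=1$, and $p+w=5>p^2$ in the third case. By Proposition~\ref{cs:prop} with $j=k+2$, it therefore suffices to prove that $\rk\cP_{k+2}\geq p+w$.

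Let $(\xi,\theta)\in\cK_{k+2}$. The corresponding generator fixes the $(k+1)$-jet, so $x_1\partial_\xi\in\fh$. A nonzero element $x_1\partial_\xi$ is never scalar, and it lies in a conformal algebra only if $p=2$ and $x_1$ is null. Hence $\xi=0$ for generic $W$. Condition \eqref{kernel:eq} now reads
\begin{equation}\label{k3:eq}
(Y_2+f_1)h=\theta(h)\,x_1^{k+2},\qquad h\in W .
\end{equation}
If $c=1$, then $\varphi$ has no repeated factor, so the complexification of $W$ is spanned by the powers $l^{k+1}$ with $\varphi(l)=0$. For such a power the left side of \eqref{k3:eq} is divisible by $l$, which is not proportional to $x_1$. If $k=w=1$ and $W=\R g$, then \eqref{kernel:eq} for $h=x_i$ gives $Y_2x_i\equiv-f_1x_i$ modulo $g$. Hence $(Y_2+f_1)g$ is divisible by $g$, whereas $x_1^3$ is not. In either case $\theta$ vanishes on $W$. So $\dim\cK_{k+2}\leq q-w$, and the proof of Theorem~\ref{main:th} is complete.

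\subsection{Hypersurfaces}\label{projhyp:sec}

Let $q=1$ and $p\geq3$. By a \emph{projective Frenet frame} we mean the invariant frame of a minimal order cross-section that includes the classical normalizations \cite{AGp}
\[
u=\tfrac12\,g+\tfrac16\sum I_{ijk}x_ix_jx_k+O(4),\qquad g=\sum\epsilon_ix_i^2,\quad\epsilon_i=\pm1,\qquad\sum_i\epsilon_iI_{iik}=0 .
\]
The apolar cubic $C=\sum I_{ijk}x_ix_jx_k$ is Fubini's cubic form. By Theorem~\ref{defect:th}, the following three steps prove Theorem~\ref{proj:th}.

\medskip\noindent{\it Step 1: the defect is zero.}
An element of the isotropy algebra of the $3$-jet acts on the tangent space by some $X$ with $Xg=\lambda g$ and $XC=\lambda C$. For generic $C$ this forces $X=0$. It is enough to check one complex example, and we take $C=\sum x_i^3$, which is apolar to any quadric whose inverse matrix has zero diagonal. The second equation makes $X$ the scalar $\lambda/3$, and the first then gives $\lambda=0$.

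It follows that the matrix $A$ of the frame has order $3$. With orders $(1,3)$ in $(\xi,\theta)$, the symbol of $\eta$ at a point of the cross-section is $\xi\otimes\zeta-\theta\,\sigma(\zeta^3)$. Here $\sigma\colon\Sy^3\to\mathfrak{co}(g)$ is, up to a constant, the derivative of $A$ with respect to the cubic terms. The map $\sigma$ is nonzero, because the dilation $(x,u)\mapsto(tx,t^2u)$ fixes the $2$-jet and rescales the frame. Since cubes span $\Sy^3$, we have $\sigma(\zeta^3)\neq0$ for some $\zeta$. As $\mathfrak{co}(g)$ has no element of rank one, the symbol is injective there, and $d=0$ by Lemma~\ref{symbol:lem}.

\medskip\noindent{\it Step 2: the third order invariants form a regular family.}
On the fiber $\Sy^3$ of $\J^3\to\J^2$, their differentials span the annihilator of the tangent space $\mathcal O$ to the orbit of the isotropy group of the $2$-jet. As in Section~\ref{exc:sec}, generators acting trivially on the tangent space change the cubic terms by multiples of $g$. Hence
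\[
\operatorname{codim}{\mathcal O}\geq s_3-p-\dim\mathfrak{co}(g)=\binom p2+\binom p3-1\geq p .
\]
Choose linear forms $l_1,\dots,l_p$ in general position, so that they are independent and their cubes are independent modulo $\mathcal O$. Take $t\sum l_a^4$ as the quartic term of $u$; its partial derivatives span the same space as the $l_a^3$. As $J$ runs through the third order invariants, the matrix $(D_iJ)$ is affine in $t$, and the coefficient of $t$ has rank $p$. So the matrix has rank $p$ for large $t$.

\medskip\noindent{\it Step 3: the $I_{ijk}$ generate.}
This is a version of Fubini's rigidity theorem; see \cite{AGp,JM}. The $I_{ijk}$ contain a complete system of third order invariants, so by Step~2 and the commutator trick they generate the commutator invariants. Represent the moving frame by a unimodular basis $e_0,e_1,\dots,e_p,e_m$ of $\R^{m+1}$, with $\dd e_a=\sum_b\omega_a^be_b$ along the hypersurface. Then $\omega^i=\omega^i_0$ is the coframe dual to $\D$. Put $\omega_i=\epsilon_i\omega^i$ and $\omega_{ij}=\epsilon_j\omega_i^j$. The normalizations give
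\begin{equation}\label{projmc:eq}
\omega_0^m=0,\qquad\omega_i^m=\omega_i,\qquad\omega_0^0+\omega_m^m=0,\qquad\omega_{ij}+\omega_{ji}=-\sum_kI_{ijk}\,\omega^k .
\end{equation}
The changes $e_i\mapsto e_i+b_ie_0$, $e_m\mapsto e_m+\sum\epsilon_ib_ie_i+b_0e_0$ preserve \eqref{projmc:eq} and the $\omega^i$. There are unique invariants $b_0,\dots,b_p$ for which the new frame has $\omega_0^0=0$ and $\omega_1^0(\D_1)=0$. It is again a moving frame, with the same derivations, so it suffices to generate its Maurer--Cartan invariants. Its structure equations include
\begin{gather*}
\dd\omega^j=\sum_k\omega^k\wedge\omega_k^j,\\
\omega_i^0\wedge\omega_j+\omega_i\wedge\epsilon_j\omega_m^j=\dd\omega_{ij}-\sum_k\omega_i^k\wedge\omega_{kj},\\
\omega_i\wedge\omega_m^0=\dd\omega_i^0-\sum_j\omega_i^j\wedge\omega_j^0 .
\end{gather*}
The symmetric part of $\omega_{ij}$ is given by \eqref{projmc:eq}. The first equation determines the skew part from the commutator invariants, as for the Levi-Civita connection. By Lemma~\ref{wedge:lem} and the condition $\omega_1^0(\D_1)=0$, the second determines $\omega_i^0$ and $\omega_m^j$. The third then determines $\omega_m^0$. Thus all Maurer--Cartan invariants are generated by the $I_{ijk}$, and Theorem~\ref{proj:th} follows.

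\end{document}
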